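\documentclass[a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\V}{\mathrm{V}}
\newcommand{\Po}{\mathrm{P}}
\newcommand{\El}{\operatorname{El}}
\newcommand{\fib}{\operatorname{fiber}}
\newcommand{\pr}{\mathrm{pr}_1}
\newcommand{\Type}{\mathrm{Type}}
\newcommand{\Ule}[1]{U^{\leq #1}}
\newcommand{\WFM}{\mathrm{WFM}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}_2}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\into}{\hookrightarrow}

\title{Well-founded Materialisation of Higher Types}
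\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gylterud and Stenholm constructed, within homotopy type theory, a universe
$\V^n$ of $n$-types which is itself an $n$-type. They showed that it contains
every small $(n-1)$-type, and left open which proper $n$-types it contains. This
paper answers that question.

We prove constructively that $\V^n$ is closed under $n$-truncated quotients. For
$n\geq 1$ it therefore contains every small $n$-type covered by a small
$(n-1)$-type, and all small $n$-types if sets cover. We also characterise the
types in $\V^n$ by means of well-founded graphs.

The covering hypothesis turns out to be necessary. Assume Collection, which
follows from excluded middle. Then $\V^k$ contains all small $k$-types for each
$k\leq n$ if and only if every small $n$-type is covered by an iterative set.
Given choice for sets, this is equivalent to choice for families of $n$-types.

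Finally, no other construction gives an $n$-type universe of all $n$-types
unconditionally. For each $n$ we construct an $\infty$-topos in which no
$n$-type surjects onto the type of small $n$-types. It satisfies excluded middle
and, for $n\geq 1$, choice for families of $(n-1)$-types.
\end{abstract}

\section{Introduction}

\emph{Well-founded materialisation} is the principle that every structural set
is isomorphic to the set of elements of a well-founded material set
\cite{shulman-stack}. In homotopy type theory (HoTT) the material sets form the
type $\V^0$ of iterative sets \cite{gylterud}, and the principle says that every
small set has a code in $\V^0$. Since $\V^0$ is a set, one then has a set of all
small sets, something which a univalent universe cannot provide.

In \emph{Univalent Material Set Theory} \cite{GS}, Gylterud and Stenholm extend
$\V^0$ to a sequence of initial algebras $\V^n$, and prove that $\V^n$ is an
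$n$-type universe of $n$-types. Their general result on its contents stops one
level short: every small $(n-1)$-type lies in $\V^n$. At level 1 they also obtain
the classifying type of any group. They leave the construction of proper
$n$-types in $\V^n$ as a problem, and point to the statement
\begin{center}
$\WFM_n$:\quad every small $n$-type lies in $\V^n$
\end{center}
as the higher form of well-founded materialisation. The question we address is:
Which $n$-types lie in $\V^n$, and when do all of them?

It helps to look at groupoids first. A code for a groupoid $A$ in $\V^1$ amounts
to a map from $A$ to iterated multisets which is injective on automorphism
groups. Suppose that $p:S\to A$ is a surjection from a set. Send $a:A$ to the
multiset which has one copy of $\emptyset$ for each element of
$\sum_{s:S}p\,s=a$. This set is inhabited, and the automorphisms of $a$ permute
it freely, so we have a code for $A$. When $S$ is a point, this is the Cayley
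representation used in \cite{GS}. We show that the construction works at every
level, and that $S$ can be replaced by any type which already has a code.

The construction needs a supply of base points in $A$, while it only uses
multisets of copies of $\emptyset$. One might hope that deeper multisets would
make the base points unnecessary. Our second result says that they do not. Assume
for instance choice for sets. Then the multiplicities can be labelled by
iterative sets, one layer at a time, and a code for $A$ gives back a set covering
$A$. Hence $\WFM_1$ upgrades choice for sets to choice for groupoids. The same
happens at each higher level.

The remaining hope is that some other $n$-type universe could do better than
$\V^n$ and provably contain all small $n$-types. Our third result is a model
which rules this out, even in the presence of choice at all lower levels. At
level 0 it shows that HoTT with excluded middle does not prove that the type of
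small sets is covered by a set.

\subsection{Contributions}

Write $\AC_n$ for the axiom of choice for families of $n$-types indexed by a set
(Definition \ref{def-ac}). We prove the following.

\begin{itemize}
\item The universe $\V^n$ is closed under $n$-truncated quotients (Theorem
\ref{thm-quotient}). For $n\geq1$ it contains every small $n$-type covered by a
small $(n-1)$-type, in particular every pointed connected one (Corollary
\ref{cor-cover}).
\item For $n\geq1$, a small type lies in $\V^n$ exactly when it admits an
$(n-1)$-truncated map to a well-founded separated $n$-graph (Theorem
\ref{thm-graph}). Neither this result nor the previous one uses a classical
axiom.
\item Under Collection and $\WFM_0,\dots,\WFM_{n-1}$, where $n\geq 1$, the types
in $\V^n$ are exactly the small $n$-types covered by small sets (Theorem
\ref{thm-converse}). Consequently (Corollary \ref{cor-ac}),
\[ \AC_n \iff \AC_0\wedge\WFM_1\wedge\dots\wedge\WFM_n. \]
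\item For every $n\geq0$ there is a model which has no $n$-type universe of all
small $n$-types. It satisfies excluded middle, $\AC_k$ for $k<n$, and $\WFM_k$
for all $k\neq n$ (Theorem \ref{thm-model}). In particular, the hierarchy of
axioms $\AC_n$ is strict.
\end{itemize}

\subsection{Notation and universes}

Sections \ref{sec-internal} and \ref{sec-converse} take place in the type theory
of the HoTT Book \cite{hottbook}, with univalent universes $U:\Type$. Section
\ref{sec-model} takes place in ZFC with inaccessible cardinals. The proofs have
not been formalised in a proof assistant.

A type is \emph{small} if it is equivalent to a type in $U$, and we silently
replace it by that type. It is \emph{locally small} if its identity types are
small. Small types are assumed closed under the usual type formers, pushouts and
truncations. It follows that the image of a map from a small type to a locally
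small type is small \cite{rijke}, and likewise its $k$-image for $k\geq-1$
\cite[Section~4]{GS}. Throughout, $n$ is a natural number.

\begin{itemize}
\item $\Ule{k}$ is the type of $k$-types in $U$. It is a locally small
$(k+1)$-type.
\item $A\into_k X$ is the type of $k$-truncated maps, i.e.\ maps whose fibers are
$k$-types.
\item $B\onto A$ is the type of surjections. We say that $B$ \emph{covers} $A$ if
this type is merely inhabited.
\item $\Po^nX:=\sum_{A:U}A\into_{n-1}X$, and $\pr$ is the first projection.
\end{itemize}

We use the following facts about $\V^n$ from \cite[Sections~6 and~7]{GS}.

\begin{enumerate}
\item[(V1)] There is an equivalence $\sup:\Po^n\V^n\simeq\V^n$. Its inverse is
written $x\mapsto(\overline x,\widetilde x)$. Membership is
$(z\in x):=\fib\,\widetilde x\,z$, and decoding is $\El^nx:=\overline x$. We have
$\El^n(\sup(A,f))\equiv A$.
\item[(V2)] $\V^n$ is a locally small $n$-type, each $\overline x$ is an
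$n$-type, and $\V^n$ embeds in $\V^{n+1}$.
\item[(V3)] A dependent function on $\V^n$ can be defined by giving its value at
$\sup(A,f)$ in terms of its values at the $f\,a$, and the computation rule holds
up to a path. In particular, $\in$ is well-founded.
\item[(V4)] $\V^0$ has unordered pairs, unions, separation for small
propositions, and a set $\{f\,a\mid a:A\}$ for each map $f:A\to\V^0$ from a small
type.
\item[(V5)] For $A:U$, the type $\sum_{x:\V^n}\El^nx\simeq A$ is equivalent to
$A\into_{n-1}\V^n$.
\end{enumerate}

An element of either type in (V5) is called an \emph{internalisation} of $A$. We
say that $A$ \emph{lies in} $\V^n$ if it merely has an internalisation. Thus
$\WFM_n$ says that $\El^n:\V^n\to\Ule n$ is surjective.

\section{Internalisations of $n$-types in $\V^n$}\label{sec-internal}

By (V5), our task is to construct $(n-1)$-truncated maps into $\V^n$. We first
collect some ways of building truncated maps. We then apply them to quotients and
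to well-founded graphs.

\subsection{Truncated maps}

The first lemma is standard.

\begin{lemma}\label{lem-trunc}
Let $k\geq-1$.
\begin{enumerate}
\item[(a)] The $k$-truncated maps are closed under composition, pullback and
products. If $g\circ f$ is $k$-truncated and $g$ is $(k+1)$-truncated, then $f$
is $k$-truncated. In particular, every map from a $k$-type to a $(k+1)$-type is
$k$-truncated.
\item[(b)] If $p:B\onto A$ and $X$ is a $(k+1)$-type, then
$-\circ p:(A\to X)\to(B\to X)$ is $k$-truncated.
\item[(c)] For $k\geq0$, a map $f:A\to B$ of $(k+1)$-types is $k$-truncated if
and only if the homomorphism $\Omega^{k+1}(A,a)\to\Omega^{k+1}(B,f\,a)$ is
injective for every $a:A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fibers of $f$ are the fibers of the induced maps
$\fib\,(g\circ f)\,z\to\fib\,g\,z$. This gives composition and cancellation in
(a), and the claims about pullbacks and products are immediate on fibers. Part
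(b) is a case of \cite[Lemma~8.6.1]{hottbook}. For (c), a type is a $k$-type
exactly when all its $(k+1)$-fold loop spaces are contractible
\cite[Theorem~7.2.9]{hottbook}. The $(k+1)$-fold loop space of $\fib\,f\,(f\,a)$
at $(a,\mathrm{refl})$ is the kernel of the given homomorphism.
\end{proof}

For small $B$, taking fibers gives an equivalence
$\Po^nB\simeq(B\to\Ule{n-1})$ \cite[Theorem~4.8.3]{hottbook}, along which we
identify the two types. The next lemma is the higher version of the fact that an
injection induces an injection of powersets.

\begin{lemma}\label{lem-push}
Let $f:B\into_{n-1}X$. The map $f_!:\Po^nB\to\Po^nX$ given by
$f_!(C,h):=(C,f\circ h)$ is $(n-1)$-truncated, and its fiber over $(C,g)$ is
$\prod_{c:C}\fib\,f\,(g\,c)$.
\end{lemma}

\begin{proof}
We have equivalences
\[
\fib\,f_!\,(C,g)
\simeq\Big(\sum_{h:C\into_{n-1}B}f\circ h=g\Big)
\simeq\Big(\sum_{h:C\to B}f\circ h=g\Big)
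\simeq\prod_{c:C}\fib\,f\,(g\,c).
\]
The first contracts the path between the index types. The second holds because
any such $h$ is $(n-1)$-truncated, by Lemma \ref{lem-trunc}(a). The last type is
a product of $(n-1)$-types.
\end{proof}

Two special cases will be used. Taking $f$ to be $B\to\mathbf 1$, for a small
$(n-1)$-type $B$, we find that
\begin{equation}\label{eq-sum}
\Sigma:(B\to\Ule{n-1})\to\Ule{n-1}
\end{equation}
is $(n-1)$-truncated, with the small type $C\to B$ as its fiber over $C$. Taking
$f$ to be $\emptyset:\mathbf 1\to\V^n$ and composing with $\sup$, we get an
$(n-1)$-truncated map
\begin{equation}\label{eq-iota}
\iota:\Ule{n-1}\to\V^n,\qquad\iota\,C:=\sup(C,\lambda c.\,\emptyset).
\end{equation}
The element $\iota\,C$ is the internalisation of $C$ given in \cite{GS}.

\begin{lemma}\label{lem-yoneda}
Let $A$ be a small $n$-type, let $B$ be small and let $p:B\onto A$. The map
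$y_p:A\to(B\to\Ule{n-1})$ given by $y_p\,a\,b:=(p\,b=a)$ is $(n-1)$-truncated.
\end{lemma}

\begin{proof}
By univalence and the Yoneda lemma, the canonical map
$(a=a')\to\prod_{x:A}(x=a)\simeq(x=a')$ is an equivalence and $y_{\mathrm{id}}$
is an embedding. The map $y_p$ is $y_{\mathrm{id}}$ followed by $-\circ p$. The
latter is $(n-1)$-truncated by Lemma \ref{lem-trunc}(b), since $\Ule{n-1}$ is an
$n$-type.
\end{proof}

\subsection{Quotients}

In set theory one represents an element of a quotient by its equivalence class,
and $\V^0$ is known to be closed under set quotients \cite{GGMS}. At higher
levels the homotopy fiber plays the part of the equivalence class.

\begin{theorem}\label{thm-quotient}
Let $A$ be a small $n$-type and let $p:B\onto A$, where $B$ is small and has an
internalisation $f:B\into_{n-1}\V^n$. Then
\[ a\mapsto\sup(\fib\,p\,a,\ f\circ\pr) \]
is an internalisation of $A$ in $\V^n$.
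\end{theorem}

\begin{proof}
As an element of $\Po^nB$, the family $y_p\,a$ is $(\fib\,p\,a,\pr)$. So the
displayed map is the composite
\[
A\xrightarrow{\ y_p\ }\Po^nB\xrightarrow{\ f_!\ }\Po^n\V^n
\xrightarrow{\ \sup\ }\V^n.
\]
The three factors are $(n-1)$-truncated by Lemma \ref{lem-yoneda}, Lemma
\ref{lem-push} and (V1).
\end{proof}

\begin{corollary}\label{cor-cover}
Let $n\geq1$. A small $n$-type equipped with a surjection from a small
$(n-1)$-type has an internalisation in $\V^n$. Hence $\WFM_n$ holds if every
small $n$-type is covered by a small set.
\end{corollary}

\begin{proof}
For an $(n-1)$-type $B$, the constant map $B\to\V^n$ at $\emptyset$ is
$(n-1)$-truncated. Apply Theorem \ref{thm-quotient}.
\end{proof}

\begin{example}
Let $n\geq1$. Every small pointed connected $n$-type is covered by $\mathbf 1$,
and so has an internalisation in $\V^n$. This includes the Eilenberg--Mac\,Lane
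types $K(G,n)$ and the truncated spheres $\|S^k\|_n$ for $k\geq 1$. The level is
optimal: by (V2), $K(G,n)$ does not lie in $\V^{n-1}$ when $G$ is non-trivial.
\end{example}

\begin{corollary}
The universe $\V^n$ is closed under $k$-truncation for $-1\leq k\leq n$, and
under $n$-truncated pushouts.
\end{corollary}

\begin{proof}
There are surjections $A\onto\|A\|_k$ and $A+B\onto\|A\sqcup_CB\|_n$, and $\V^n$
is closed under coproducts \cite[Section~7]{GS}.
\end{proof}

All these codes have the form $\sup(A,g)$, so they decode definitionally.

\textbf{Remark:} The propositional truncation in $\WFM_n$ cannot be removed. A
function assigning an internalisation to every small $n$-type would make $\Ule n$
a retract of $\V^n$, and hence an $n$-type. But Lemma \ref{lem-yoneda} gives an
$n$-truncated map $K(\Z,n+1)\to\Ule n$, whose domain would then be an $n$-type as
well.

\subsection{Well-founded graphs}

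By the Mostowski collapse, a set is materialisable exactly when it embeds in a
well-founded extensional graph \cite{shulman-stack}. There is a corresponding
criterion at higher levels. In it, extensionality is weakened to a condition
which only concerns $n$-fold loops.

\begin{definition}
An \textbf{$n$-graph} is a small type $B$ with a family
${\prec}:B\to B\to\Ule{n-1}$. It is \textbf{well-founded} if every element is
accessible for $\prec$. It is \textbf{separated} if the map $m:B\to\Po^nB$ given
by $m\,b:=(\sum_{c:B}c\prec b,\ \pr)$ is $(n-1)$-truncated.
\end{definition}

A separated $n$-graph is an $n$-type, since $\Po^nB$ is.

\begin{theorem}\label{thm-graph}
Let $n\geq1$. A small type $A$ has an internalisation in $\V^n$ if and only if it
has an $(n-1)$-truncated map to a well-founded separated $n$-graph.
\end{theorem}

\begin{proof}
Given $f:A\into_{n-1}\V^n$, define $f_k:A_k\to\V^n$ by $(A_0,f_0):=(A,f)$ and
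\[
A_{k+1}:=\sum_{a:A_k}\overline{f_k\,a},\qquad
f_{k+1}(a,i):=\widetilde{f_k\,a}\;i.
\]
Let $j:B\into\V^n$ be the small image of $\sum_kA_k\to\V^n$, and put
$(c\prec b):=(j\,c\in j\,b)$. This $n$-graph is well-founded by (V3). Every
element of $j\,b$ is in the image of $j$, so $\sup\circ j_!\circ m=j$. By Lemmas
\ref{lem-push} and \ref{lem-trunc}(a), $m$ is $(n-1)$-truncated. The same
cancellation shows that the map $A\to B$ induced by $f$ is $(n-1)$-truncated.

For the converse it suffices to internalise a well-founded separated $n$-graph
$B$. Define $\varphi:B\to\V^n$ by well-founded recursion, letting $\varphi\,b$ be
$\sup$ applied to the $(n-1)$-image of
\[ \varphi\circ\pr:\Big(\sum_{c:B}c\prec b\Big)\to\V^n. \]
Let $B'$ be the subtype of those $b$ at which
$\Omega^n(B,b)\to\Omega^n(\V^n,\varphi\,b)$ is injective. The restriction
$\varphi'$ of $\varphi$ to $B'$ is $(n-1)$-truncated by Lemma
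\ref{lem-trunc}(c). Let $B''$ be the subtype of those $b$ such that every
$c\prec b$ is in $B'$.

The map $m$ restricts to $m':B''\to\Po^nB'$. This is $(n-1)$-truncated by
cancellation against $\Po^nB'\to\Po^nB$. An $(n-1)$-truncated map is its own
$(n-1)$-image, so on $B''$ we have $\varphi=\sup\circ\varphi'_!\circ m'$. This
composite is $(n-1)$-truncated by Lemma \ref{lem-push}, and hence
$B''\subseteq B'$. By well-founded induction $B'$ is all of $B$, and $\varphi$ is
an internalisation.
\end{proof}

\section{Materialisation, covering and choice}\label{sec-converse}

In this section we prove a converse to Corollary \ref{cor-cover}. The idea is
that codes for all $(n-1)$-types allow us to cover $\V^n$ itself by
$(n-1)$-types. Any type which lies in $\V^n$ then inherits a cover by pullback.

\subsection{Collection}

To keep the covers small we use the set-theoretic axiom of Collection for $\V^0$,
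in the following form.

\begin{definition}
\textbf{Collection} is the statement that, for all $A:U$ and
$\phi:A\to\V^0\to\Ule{-1}$,
\[
\big(\forall(a:A).\,\exists(u:\V^0).\,\phi\,a\,u\big)\to
\exists(w:\V^0).\,\forall(a:A).\,\exists(u\in w).\,\phi\,a\,u.
\]
\end{definition}

\begin{proposition}\label{prop-scott}
Excluded middle implies Collection.
\end{proposition}

\begin{proof}
This is the usual argument by least rank. Excluded middle gives
$\Ule{-1}\simeq\mathbf 2$, so $\V^0$ has powersets by (V4). With (V3) and (V4) we
obtain the von Neumann stages $R_\alpha:\V^0$. They are indexed by the ordinals
of $\V^0$, which are well-ordered by $\in$, and every $u$ belongs to some stage.
For $a:A$, let $\alpha_a$ be the least ordinal such that $R_{\alpha_a}$ contains
some $u$ with $\phi\,a\,u$. By uniqueness this defines a function on $A$. Take
$w:=\bigcup\{R_{\alpha_a}\mid a:A\}$.
\end{proof}

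\begin{definition}
Let $k\geq0$. A type $X$ is \textbf{exhausted by $k$-types} if there merely exist
a family $T:\V^0\to\Ule k$ and a surjection $\delta:(\sum_{u:\V^0}T\,u)\onto X$.
\end{definition}

\begin{lemma}\label{lem-smallcover}
Assume Collection. Let $X$ be locally small and exhausted by $k$-types. If $A$ is
small and $f:A\into_kX$, then $A$ is covered by a small $k$-type.
\end{lemma}

\begin{proof}
Apply Collection to the small propositions
$\exists(t:T\,u).\,\delta(u,t)=f\,a$ to obtain $w:\V^0$. The type
$C:=\sum_{i:\overline w}T(\widetilde w\,i)$ is a small $k$-type, and the image of
the map $C\to X$ induced by $\delta$ contains that of $f$. Hence the pullback
$A\times_XC$, which is small, surjects onto $A$. Its projection to $C$ is
$k$-truncated, so it is a $k$-type.
\end{proof}

\subsection{Covering $\V^n$ by $(n-1)$-types}

We build the cover one layer at a time. Suppose that the elements of $x:\V^n$ are
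already covered by an $(n-1)$-type $C$. Pulling $x$ back to $C$ gives an
$(n-1)$-type, and identifying this with a fixed type kills the $n$-fold loops at
$x$.

\begin{lemma}\label{lem-step}
Let $n\geq1$. Given $C,X:\Ule{n-1}$ and $\varepsilon:C\to\V^n$, one can construct
a type $E(C,\varepsilon,X):\Ule{n-1}$ and a map $E(C,\varepsilon,X)\to\V^n$ whose
image contains every $x:\V^n$ such that
\begin{enumerate}
\item[(i)] every element of $x$ is in the image of $\varepsilon$, and
\item[(ii)] the type $\sum_{c:C}(\varepsilon\,c\in x)$ is merely equivalent to
$X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Factor $\varepsilon$ as $s:C\onto I$ followed by $j:I\into\V^n$, with $I$ small.
Let $E(C,\varepsilon,X)$ be the fiber over $X$ of the composite
\[
(I\to\Ule{n-1})\xrightarrow{\ -\circ s\ }(C\to\Ule{n-1})
\xrightarrow{\ \Sigma\ }\Ule{n-1}.
\]
Both maps are $(n-1)$-truncated, by Lemma \ref{lem-trunc}(b) and
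\eqref{eq-sum}. So this fiber is an $(n-1)$-type.

To see that it is small, it suffices to check that both maps have small fibers.
For $\Sigma$ this was noted at \eqref{eq-sum}. For the other map, fix
$N:C\to\Ule{n-1}$. Its image $J$ is small, because $\Ule{n-1}$ is locally small.
Since $s$ is surjective, every $M$ with $M\circ s=N$ takes values in the subtype
$J$. The fiber over $N$ is therefore equivalent to a fiber of
$-\circ s:(I\to J)\to(C\to J)$, which is small.

Send an element of $E(C,\varepsilon,X)$ with underlying family $M$ to
$\sup(\sum_{i:I}M\,i,\ j\circ\pr)$. If $x$ satisfies (i) and (ii), put
$M\,i:=(j\,i\in x)$. By (ii), $M$ merely underlies an element of
$E(C,\varepsilon,X)$. By (i), the type $\sum_{i:I}M\,i$ is equivalent to
$\overline x$ over $\V^n$, so this element is sent to $x$.
\end{proof}

\begin{proposition}\label{prop-exhaust}
Assume Collection and let $n\geq1$. If $\Ule{n-1}$ is exhausted by
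$(n-1)$-types, then so is $\V^n$.
\end{proposition}

\begin{proof}
Let $T$ and $\delta$ exhaust $\Ule{n-1}$. By recursion on $u:\V^0$, define
$Z_u:\Ule{n-1}$ together with $\varepsilon_u:Z_u\to\V^n$ by
\[
Z_u:=\sum_{i,j:\overline u}\ \sum_{t:T(\widetilde u\,j)}
E\big(Z_{\widetilde u\,i},\ \varepsilon_{\widetilde u\,i},\
\delta(\widetilde u\,j,t)\big),
\]
where $\varepsilon_u$ is given on each summand by Lemma \ref{lem-step}. This is
an $(n-1)$-type because $\overline u$ is a set and $n\geq1$.

Let $I_u\subseteq\V^n$ be the image of $\varepsilon_u$. It is the union of the
images of the types $E(Z_{u'},\varepsilon_{u'},\delta(u'',t))$, over all
$u',u''\in u$ and $t:T\,u''$. In particular, $u\subseteq v$ implies
$I_u\subseteq I_v$.

We show by induction on $x:\V^n$ that $x$ is merely in some $I_u$. By the
induction hypothesis and Collection, there is $w:\V^0$ such that, for every
$i:\overline x$, the element $\widetilde x\,i$ is in $I_u$ for some $u\in w$. Put
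$u':=\bigcup w$. By monotonicity, every element of $x$ is in $I_{u'}$. The type
$\sum_{c:Z_{u'}}(\varepsilon_{u'}\,c\in x)$ is a small $(n-1)$-type, so it is
merely of the form $\delta(u'',t)$. Lemma \ref{lem-step} now shows that $x$ is in
$I_{\{u',u''\}}$.
\end{proof}

\subsection{The strength of materialisation}

\begin{theorem}\label{thm-converse}
Assume Collection and let $n\geq1$.
\begin{enumerate}
\item[(a)] If $\WFM_0,\dots,\WFM_{n-1}$ hold, then a small $n$-type lies in
$\V^n$ if and only if it is covered by a small set.
\item[(b)] The statements $\WFM_0,\dots,\WFM_n$ all hold if and only if every
small $n$-type is covered by an iterative set, i.e.\ by $\El^0u$ for some
$u:\V^0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The ``if'' part of (a) is Corollary \ref{cor-cover}. For the other part, let
$(*_k)$ be the following statement: $\Ule k$ is exhausted by $k$-types, and every
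small $k$-type is covered by a small set. Then $\WFM_0$ implies $(*_0)$, by
taking $T\,u:=\mathbf 1$ and letting $\delta$ be $\El^0$.

Suppose that $(*_{k-1})$ holds. By Proposition \ref{prop-exhaust}, $\V^k$ is
exhausted by $(k-1)$-types. By Lemma \ref{lem-smallcover}, every type in $\V^k$
is then covered by a small $(k-1)$-type, and hence by a small set. If $\WFM_k$
also holds, this applies to every small $k$-type. Moreover, composing the
exhaustion of $\V^k$ with the surjection $\El^k$ gives an exhaustion of $\Ule k$.
Thus $(*_{k-1})$ and $\WFM_k$ imply $(*_k)$.

By induction, the hypotheses of (a) give $(*_{n-1})$. We have just seen that
every type in $\V^n$ is then covered by a small set.

The ``only if'' part of (b) follows from (a) and $\WFM_0$. Conversely, let
$k\leq n$. An iterative set lies in $\V^k$ by (V2), so Theorem
\ref{thm-quotient} gives $\WFM_k$.
\end{proof}

The following principles are those called $\AC_{n,-1}$ in
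\cite[Exercise~7.8]{hottbook}. The first of them, $\AC_0$, is the usual axiom of
choice.

\begin{definition}\label{def-ac}
$\AC_n$ is the statement that, for every small set $X$ and $Y:X\to\Ule n$,
\[ \Big(\prod_{x:X}\|Y\,x\|_{-1}\Big)\to\Big\|\prod_{x:X}Y\,x\Big\|_{-1}. \]
\end{definition}

\begin{corollary}\label{cor-ac}
$\AC_n$ implies $\WFM_k$ for all $k\leq n$. Conversely, $\AC_0$ together with
$\WFM_1,\dots,\WFM_n$ implies $\AC_n$.
\end{corollary}

\begin{proof}
The axiom $\AC_0$ implies excluded middle \cite[Theorem~10.1.14]{hottbook}, and
hence Collection by Proposition \ref{prop-scott}. It also implies $\WFM_0$, as is
well known: every small set can be well-ordered \cite[Section~10.4]{hottbook},
and the recursion $\varphi\,a:=\{\varphi\,b\mid b<a\}$ then embeds it in $\V^0$.

Assume $\AC_n$ and let $A$ be a small $n$-type. The map $A\to\|A\|_0$ merely has
a section, and any such section is surjective. So $A$ is covered by a small set.
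Corollary \ref{cor-cover} gives $\WFM_k$ for $1\leq k\leq n$.

For the converse we may assume $n\geq1$. Let $Y$ be a family of merely inhabited
small $n$-types over a small set $X$. By Theorem \ref{thm-converse}, some small
set $S$ covers $\sum_{x:X}Y\,x$. The composite $S\to X$ is a surjection of sets,
so it merely has a section by $\AC_0$. This yields an element of
$\prod_{x:X}Y\,x$.
\end{proof}

\begin{example}
Under $\AC_0$, the groupoids in $\V^1$ are exactly those of the form
$\sum_{i:I}BG_i$, for a small set $I$ and small groups $G_i$. Indeed, such a sum
is covered by $I$. Conversely, a groupoid $A$ in $\V^1$ is covered by a small set
$S$, and a section of $S\to\|A\|_0$ picks a base point in each component.
\end{example}

\section{A model with no $n$-type universe of all $n$-types}\label{sec-model}

Fix $n\geq0$. We will construct a model containing a type $D$ which has an
$n$-truncated map to $\Ule n$, but which no $n$-type covers. Then no $n$-type can
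cover $\Ule n$ either.

The type $D$ is a sum of higher gerbes with band $\Z^N$. Their classifying
cohomology classes are divisible by every power of $2$, and this gives the map to
$\Ule n$. The classes are nevertheless non-zero, which obstructs a cover. Since
mere existence is a local notion, the obstruction has to survive passage to a
cover of the terminal object. We achieve this as in Fraenkel's permutation
models, by using infinitely many coordinates of which each stage sees only
finitely many.

\subsection{The topos}

We use Shulman's theorem that every Grothendieck $\infty$-topos is presented by a
model of type theory with univalent universes and the higher inductive types used
above \cite{shulman-univalent}. Types in context $\Gamma$ are objects over
$\Gamma$, and surjections are effective epimorphisms. Each universe classifies
the relatively $\kappa$-compact maps, for an inaccessible cardinal $\kappa$ which
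can be taken as large as we like \cite{shulman-univalent,stenzel}. The universes
are closed under pushouts and truncations up to equivalence, which is all that we
have assumed. We keep the conventions of the HoTT Book for connectivity.

Let $\cS$ be the $\infty$-category of spaces. For $N\geq0$ put
$K_N:=K(\Z^N,n+2)$. These pointed spaces form a tower, where $K_{N+1}\to K_N$ is
induced by
\[ (x_1,\dots,x_{N+1})\mapsto(2x_1,\dots,2x_N). \]
A map of spaces induces a geometric morphism of slices, whose inverse image is
pullback. By \cite[Theorem~6.3.3.1]{HTT}, a tower of $\infty$-toposes has a
limit, and its underlying $\infty$-category is the limit along the direct image
functors.

\begin{definition}
Let $\cE$ be the limit of the $\infty$-toposes $\cS_{/K_N}$, with projections
$e_N:\cE\to\cS_{/K_N}$. Define
\[ d_N:=e_N^*(*\to K_N),\qquad D:=\coprod_{N\geq0}d_N. \]
\end{definition}

We choose the cardinal $\kappa$ for $U$ so that the $d_N$ are $\kappa$-compact
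and $\kappa$-compact objects are closed under finite limits. Then $D$ is small.
Note that there are maps $d_{N+1}\to d_N$, since the maps in the tower are
pointed. The base points also give a point of $\cE$, so an object which covers
the terminal object is not initial.

\begin{lemma}\label{lem-gen}
\begin{enumerate}
\item[(a)] Each $d_N$ is $n$-connected and $(n+1)$-truncated. Every map
$d_M\to d_N$ is $(n-1)$-connected.
\item[(b)] Every object of $\cE$ admits a surjection from a coproduct of objects
of the form $d_N$. In particular, every non-initial object receives a map from
some $d_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fiber of $*\to K_N$ is $K(\Z^N,n+1)$, and inverse images preserve
connectedness and truncatedness. A map $d_M\to d_N$ factors through its graph as
$d_M\to d_M\times d_N\to d_N$. The second factor is $n$-connected. The first is a
section of an $n$-connected map, and so is $(n-1)$-connected
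\cite[Lemma~7.5.11]{hottbook}. This proves (a).

The functors $e_{N*}$ are jointly conservative, by the description of the limit.
Taking the fiber over the base point is conservative on $\cS_{/K_N}$, since $K_N$
is connected. Hence the functors $\operatorname{Map}(d_N,-)$ are jointly
conservative. Given $X$, let $X'\subseteq X$ be the union of the images of all
maps $d_N\to X$. Each of these functors sends $X'\to X$ to an equivalence, so
$X'=X$.
\end{proof}

By (b), to verify a universally quantified proposition in the model, it suffices
to verify it for parameters defined over the objects $d_N$.

\subsection{Excluded middle and choice}

\begin{proposition}\label{prop-classical}
Excluded middle holds in $\cE$. If $n\geq1$, then so does $\AC_{n-1}$.
\end{proposition}

\begin{proof}
Write $d:=d_N$. A non-initial subobject $P\subseteq d$ receives a map from some
$d_M$. The composite $d_M\to d$ is surjective by Lemma \ref{lem-gen}(a), so
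$P=d$. Every proposition over $d$ is therefore true or false, which gives
excluded middle.

Now let $n\geq1$. If $E\to d$ is $(n-1)$-truncated, then every map $d_M\to E$
factors through a section $d\to E$. This is because the composite $d_M\to d$ is
$(n-1)$-connected, and hence left orthogonal to $E\to d$. By Lemma
\ref{lem-gen}(b), the sections of $E\to d$ are jointly surjective.

Let $X\to d$ be $0$-truncated and let $Y\to X$ be an $(n-1)$-truncated
surjection. The sections of $X\to d$ are monomorphisms, and they cover $X$. Two
non-homotopic sections agree on a proper subobject of $d$, which is initial. Thus
$X$ is a coproduct of copies of $d$. Over each copy, $Y$ is $(n-1)$-truncated and
non-initial, so it has a section. Choosing one section for each copy gives a
section of $Y\to X$.
\end{proof}

\subsection{The type $D$}

\begin{proposition}\label{prop-map}
In $\cE$ there is an $n$-truncated map $D\to\Ule n$.
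\end{proposition}

\begin{proof}
A sum of $n$-types indexed by $\Nat$ is an $n$-type. So it suffices to give an
$n$-truncated map $d_N\to\Ule n$ for each $N$.

For $k\geq0$, let $F_k$ be the fiber of $K_{N+k}\to K_N$, so that
$d_N\simeq e_{N+k}^*(F_k\to K_{N+k})$. The image of
$\pi_{n+2}K_{N+k}\to\pi_{n+2}K_N$ is $2^k\Z^N$. By the long exact sequence, $F_k$
is $n$-connected and its $(n+1)$-truncation is
\[ Q_k:=K(\Z^N/2^k\Z^N,\ n+1). \]
Moreover, the composite $\Omega K_N\to F_k\to Q_k$ induces the quotient map on
$\pi_{n+1}$. We also write $Q_k$ for the corresponding constant object of $\cE$.
Applying $e_{N+k}^*$ to the map $F_k\to K_{N+k}\times Q_k$ over $K_{N+k}$ gives a
map $\rho_k:d_N\to Q_k$.

Consider the family of groups $\Omega^{n+1}(d_N,x)$ over $x:d_N$. It is built by
finite limits, so it is the inverse image of the corresponding family for
$*\to K_N$. That family lives over the space $*$. Hence the family over $d_N$ is
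constant, with value $\Z^N$.

In the same way, the kernel of $\Omega^{n+1}\rho_k$ is the inverse image of a
local system of subgroups of the constant system $\Z^N$ on $F_k$. Since $F_k$ is
connected, this local system is constant, and its value at the base point is
$2^k\Z^N$. The constant family $\Z^N$ is a disjoint union of copies of $d_N$, and
each copy other than the zero copy is disjoint from the kernel of
$\Omega^{n+1}\rho_k$ for large $k$. So these kernels have trivial intersection.

Now reason inside the model, where $(Q_k)$ is an $\Nat$-indexed family of small
pointed connected $(n+1)$-types. By Lemma \ref{lem-trunc}(c), the map
$\rho:d_N\to\prod_kQ_k$ is $n$-truncated. Lemma \ref{lem-yoneda}, applied at
level $n+1$ to the base point of $Q_k$, gives an $n$-truncated map
$Q_k\to\Ule n$. The composite
\[
d_N\xrightarrow{\ \rho\ }\prod_{k:\Nat}Q_k\longrightarrow(\Nat\to\Ule n)
\xrightarrow{\ \Sigma\ }\Ule n
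\]
is then $n$-truncated, by Lemma \ref{lem-trunc}(a) and by \eqref{eq-sum} at level
$n+1$.
\end{proof}

To show that $D$ has no cover, we test $\cE$ against a slice of $\cS$ in which we
can compute. Let $\Zh$ be the group of $2$-adic integers, and put
\[ \Lambda:=\Zh/\Z,\qquad L:=K(\Lambda,n+1). \]
We need three facts about these groups.
\begin{enumerate}
\item[(G1)] $\Lambda$ is non-zero, and multiplication by $2$ is an automorphism
of $\Lambda$. The latter follows from the snake lemma, as
$\Z/2\Z\cong\Zh/2\Zh$.
\item[(G2)] Every homomorphism $\Zh\to\Z$ is zero, since $\Zh$ is $3$-divisible.
\item[(G3)] Every homomorphism from $\Lambda$ to $\Z$ or to $\Zh$ is zero. Indeed,
in those two groups only $0$ is divisible by all powers of $2$.
\end{enumerate}

\begin{lemma}\label{lem-test}
For every $N$ there is a geometric morphism $q:\cS_{/L}\to\cE$ such that:
\begin{enumerate}
\item[(a)] $q^*d_N$ is the projection $L\times K(\Z^N,n+1)\to L$;
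\item[(b)] for $M>N$, the total space of $q^*d_M$ is
$K(\Zh\times\Z^{M-1},n+1)$, and its map to $L$ sends the subgroup $\Zh$ of
$\pi_{n+1}$ onto $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
The exact sequence $0\to\Z\to\Zh\to\Lambda\to0$ gives a fiber sequence
\[ K(\Zh,n+1)\longrightarrow L\xrightarrow{\ \beta\ }K(\Z,n+2). \]
Multiplication by $2$ is an endomorphism of the exact sequence, so
$2\circ\beta\simeq\beta\circ2$. Using (G1), put $\beta_k:=\beta\circ2^{-k}$. Then
$2\circ\beta_{k+1}\simeq\beta_k$. The fiber of $\beta_k$ is again $K(\Zh,n+1)$,
and its map to $L$ is still surjective on $\pi_{n+1}$.

Define $q_M:L\to K_M\simeq K(\Z,n+2)^M$ as follows. For $M\leq N$ it is constant.
For $M>N$ it is $\beta_{M-N-1}$ in coordinate $N+1$, and constant in the other
coordinates. These maps commute with the maps of the tower up to homotopy. For a
tower, a choice of such homotopies is all that a cone requires. We obtain $q$ by
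the universal property of $\cE$. The object $q^*d_M$ is the fiber of $q_M$ with
its map to $L$, and this gives (a) and (b).
\end{proof}

\begin{proposition}\label{prop-nocover}
In $\cE$, the statement that $D$ is covered by an $n$-type is false, whichever
universe the $n$-type is taken from.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-gen}(b), it suffices to refute the existence of a number $N$,
an $n$-truncated map $Y\to d_N$ and a surjection $Y\to d_N\times D$ over $d_N$.
Suppose these are given. Let $Y'\subseteq Y$ be the preimage of the summand
$d_N\times d_{N+1}$. It covers the terminal object, so it receives a map from
some $d_M$. By precomposing with the maps $d_{M+1}\to d_M$, we may assume $M>N$.
We thus have maps
\[ d_M\to Y',\qquad Y'\to d_N,\qquad Y'\to d_{N+1}, \]
of which the second is $n$-truncated.

Apply the functor $q^*$ from Lemma \ref{lem-test}, and take $\pi_{n+1}$ of the
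total spaces at the images of a point of $q^*d_M$. With $H:=\pi_{n+1}(q^*Y')$,
and after restricting the first map to the subgroup $\Zh$, we get homomorphisms
\[
\varphi:\Zh\to H,\qquad\chi:H\to\Lambda\times\Z^N,\qquad
\psi:H\to\Zh\times\Z^N.
\]
All three commute with the maps to $\pi_{n+1}L=\Lambda$. Write
$\sigma:\Zh\to\Lambda$ for the map on the domain of $\varphi$, which is
surjective. Since $q^*$ preserves $n$-truncated maps, $\chi$ is injective.

By (G2) we have $\chi\circ\varphi=(\sigma,0)$. As $\chi$ is injective and
$\sigma$ is surjective, the image of $\varphi$ is isomorphic to $\Lambda$. By
(G3) it follows that $\psi\circ\varphi=0$. But $\sigma$ factors through
$\psi\circ\varphi$, so $\sigma=0$. This contradicts $\Lambda\neq0$.
\end{proof}

\subsection{Properties of the model}

\begin{theorem}\label{thm-model}
For every $n\geq0$, the following statements hold in the model $\cE$.
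\begin{enumerate}
\item[(a)] Excluded middle holds, and so does $\AC_k$ for all $0\leq k<n$.
\item[(b)] No $n$-type, in any universe, covers $\Ule n$. In particular, $\WFM_n$
is false.
\item[(c)] The type $D$ lies in $\V^{n+1}$, but is not covered by any $n$-type.
\item[(d)] $\WFM_k$ holds for all $k\neq n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is Proposition \ref{prop-classical}.

For (b), argue inside the model, and suppose that $T\onto\Ule n$ with $T$ an
$n$-type. Let $Y$ be the pullback of this surjection along the map $D\to\Ule n$
of Proposition \ref{prop-map}. Then $Y\to D$ is surjective. The map $Y\to T$ is
$n$-truncated, so $Y$ is an $n$-type. This contradicts Proposition
\ref{prop-nocover}.

For (c), compose $D\to\Ule n$ with the map $\iota:\Ule n\to\V^{n+1}$ of
\eqref{eq-iota}. The result is $n$-truncated, so it is an internalisation. The
second half of (c) is Proposition \ref{prop-nocover}.

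For $k<n$, part (d) follows from (a) and Corollary \ref{cor-ac}. Let $k>n$, and
let $A\to d_N$ be a small $k$-type over $d_N$. The object $A$ is
$\kappa$-compact. By Lemma \ref{lem-gen}(b) there is a surjection
$C:=\coprod_{s\in S}d_{M_s}\to A$. Now $A$ is the $\kappa$-filtered union of the
images of the subcoproducts with fewer than $\kappa$ summands. By compactness we
may therefore assume $|S|<\kappa$. Then $C$ is a small type over $d_N$.

The evident map $C\to D$ is $0$-truncated, since over each summand $d_M$ it is a
fold map from a coproduct of copies of $d_M$. The projection $d_N\times D\to D$
is $(n+1)$-truncated. By cancellation, $C\to d_N\times D$ is $n$-truncated. In
the context $d_N$, the type $C$ thus has an $n$-truncated map to $D$. By (c) it
has an internalisation in $\V^{n+1}$, and hence in $\V^k$ by (V2). Theorem
\ref{thm-quotient} now gives an internalisation of $A$ in $\V^k$.
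\end{proof}

\begin{corollary}
For every $n\geq0$, both $\WFM_n$ and the existence of an $n$-type covering
$\Ule n$ are independent of HoTT. They remain so when one adds excluded middle,
$\AC_k$ for $k<n$, and $\WFM_k$ for all $k\neq n$. For $n\geq1$, $\AC_{n-1}$ does
not imply $\AC_n$.
\end{corollary}

\begin{proof}
All the axioms $\AC_k$ hold in the simplicial model
\cite[Exercise~7.8]{hottbook}, and hence so do all the $\WFM_k$ by Corollary
\ref{cor-ac}. Theorem \ref{thm-model} gives the other half of the independence.
The axiom $\AC_n$ fails in $\cE$ because it implies $\WFM_n$.
\end{proof}

\textbf{Remark:} None of the hypotheses $\WFM_k$, $k<n$, can be dropped from
Theorem \ref{thm-converse}(a). The model built for level $k$ satisfies Collection
and all the other hypotheses. In it, $D$ lies in $\V^n$ without being covered by
a set.

\section{Conclusion and future work}

We have shown that the universe $\V^n$ is closed under quotients, so that for
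$n\geq1$ it contains all small $n$-types covered by small $(n-1)$-types, and we
have described its contents exactly in terms of well-founded graphs. Under
$\AC_n$, it is an $n$-type universe of all small $n$-types. This is sharp in two
ways when $n\geq 1$. Given $\AC_{n-1}$, the conclusion for $\V^n$ is equivalent
to $\AC_n$. And from $\AC_{n-1}$ alone, one cannot prove that any such universe
exists.

\subsection{Related work}

The closest earlier work is that of Gylterud and Stenholm \cite{GS}, from which
we take the types $\V^n$, the notion of internalisation and the question itself.
Theorem \ref{thm-quotient} is a common generalisation of their internalisation of
$BG$ and of the closure of $\V^0$ under set quotients, due to Gratzer, Gylterud,
M\"ortberg and Stenholm \cite{GGMS}. The later paper of Gylterud, Stenholm and
Veltri \cite{GSV} develops the theory in a different direction, by constructing
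non-wellfounded fixed-points of the functors $\Po^n$. For materialisation at
level 0, and its derivation from choice, see
\cite{shulman-stack,nlab-materialization}.

It is known that sets need not cover in an $\infty$-topos, and that choice for
higher types amounts to $\AC_0$ together with covering by sets \cite{nlab-cover}.
We used the latter observation in Corollary \ref{cor-ac}. Swan \cite{swan-talk}
showed that covering and collection principles fail in cubical sets, when
Brouwer's principle holds in the metatheory. He also used a Boolean
$\infty$-topos built from nominal sets to show that the Nielsen--Schreier theorem
is not provable \cite{swan-ns}. What Theorem \ref{thm-model} adds is that the
uncovered type can be $\Ule n$ itself, and that this is compatible with choice at
all lower levels.

Exercise 7.8 of the HoTT Book \cite{hottbook} asks for the implications between
its choice principles, and we are not aware of an earlier proof that the $\AC_n$
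are strictly increasing in strength. Anel and Barton \cite{anel-barton} separate
a different hierarchy of choice axioms, which is indexed by connectivity rather
than truncation level.

\subsection{Future work}

Our proof of Theorem \ref{thm-converse} uses Collection to bound the codes needed
for the elements of a given $x:\V^n$. We do not know whether the theorem holds
without it. The first open case is whether $\WFM_0$ and $\WFM_1$ alone imply that
every small groupoid is covered by a set. One can also ask which types lie in the
non-wellfounded fixed-points of \cite{GSV}. The proof of Theorem
\ref{thm-quotient} applies to any fixed-point of $\Po^n$, but that of Proposition
\ref{prop-exhaust} relies on well-foundedness.

\begin{thebibliography}{99}

\bibitem{anel-barton}
M.~Anel and R.~Barton. \emph{Choice axioms and Postnikov completeness}.
arXiv:2403.19772, 2024.

\bibitem{GGMS}
D.~Gratzer, H.~R. Gylterud, A.~M\"ortberg and E.~Stenholm. \emph{The Category of
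Iterative Sets in Homotopy Type Theory and Univalent Foundations}.
arXiv:2402.04893, 2024.

\bibitem{gylterud}
H.~R. Gylterud. From multisets to sets in homotopy type theory. \emph{Journal of
Symbolic Logic} 83(3), 2018.

\bibitem{GS}
H.~R. Gylterud and E.~Stenholm. \emph{Univalent Material Set Theory}.
arXiv:2312.13024, 2023.

\bibitem{GSV}
H.~R. Gylterud, E.~Stenholm and N.~Veltri. Terminal Coalgebras and
Non-wellfounded Sets in Homotopy Type Theory. \emph{Logical Methods in Computer
Science} 22(2:35), 2026.

\bibitem{HTT}
J.~Lurie. \emph{Higher Topos Theory}. Annals of Mathematics Studies 170,
Princeton University Press, 2009.

\bibitem{nlab-materialization}
nLab. \emph{Axiom of materialization}.
\url{https://ncatlab.org/nlab/show/axiom+of+materialization}.

\bibitem{nlab-cover}
nLab. \emph{$n$-types cover}. \url{https://ncatlab.org/nlab/show/sets+cover}.

\bibitem{rijke}
E.~Rijke. \emph{The join construction}. arXiv:1701.07538, 2017.

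\bibitem{shulman-stack}
M.~Shulman. \emph{Stack semantics and the comparison of material and structural
set theories}. arXiv:1004.3802, 2010.

\bibitem{shulman-univalent}
M.~Shulman. \emph{All $(\infty,1)$-toposes have strict univalent universes}.
arXiv:1904.07004, 2019.

\bibitem{stenzel}
R.~Stenzel. On notions of compactness, object classifiers, and weak Tarski
universes. \emph{Mathematical Structures in Computer Science} 33, 2023.

\bibitem{swan-talk}
A.~W. Swan. \emph{Choice, Collection and Covering in Cubical Sets}. HoTTEST
seminar, 6 November 2019.

\bibitem{swan-ns}
A.~W. Swan. \emph{On the Nielsen--Schreier Theorem in Homotopy Type Theory}.
arXiv:2010.01187, 2020.

\bibitem{hottbook}
The Univalent Foundations Program. \emph{Homotopy Type Theory: Univalent
Foundations of Mathematics}. Institute for Advanced Study, 2013.

\end{thebibliography}

\end{document}
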